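\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{\bf Hydrodynamics and Stability Threshold of Gaseous Stars in
Brans-Dicke Gravity with Arbitrary Scalar Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper derives the first post-Newtonian hydrodynamics of massive
Brans-Dicke gravity, with its ten conserved integrals, for any value
of the scalar mass. We use it to bound the critical adiabatic index
$\Gamma_c$ of a spherical star from both sides. Already at leading
order, $\Gamma_c$ is strictly larger than $4/3$. At this order and
for $\omega_{BD}\geq-1$, every star with non-increasing density has
$\Gamma_c\leq(4+\eps_*)/3$, where
$(3+2\omega_{BD})\eps_*e^{2+\eps_*}=4+\eps_*$, whatever its profile
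and the scalar mass. For $f(R)$ gravity the best such bound lies
between $1.374$ and $1.387$. We then obtain the post-Newtonian value
of $\Gamma_c$ with a second-order error that is uniform in the scalar
mass. Finally, we show at leading order that polytropes above the
bound are uniquely determined by their mass and minimize the energy
globally, and that uniqueness fails just above $4/3$.
\end{abstract}
{\bf Keywords:} Hydrodynamics; Brans-Dicke theory; Post-Newtonian
approximation; Stellar stability.\\
{\bf PACS:} 04.50.Kd; 04.25.Nx; 04.40.Dg.

\section{Introduction}

A star close to dynamical instability responds strongly to small
changes in the law of gravity. In Newtonian theory the instability
sets in when the adiabatic index $\Gamma$ falls below $4/3$.
Chandrasekhar \cite{Ch1,Ch2} constructed the post-Newtonian (pN)
hydrodynamics of general relativity (GR) and showed that the
threshold rises by an amount proportional to $GM/Rc^2$. Nutku
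\cite{Nu} carried this analysis over to Brans-Dicke (BD) gravity
\cite{BD}, and Ni \cite{Ni} to the parameterized pN formalism. In all
these theories the leading-order force is an inverse-square law.

Massive Brans-Dicke (MBD) gravity, which includes metric $f(R)$
gravity, adds a Yukawa force of range $1/m$. Its pN metric has been
studied in \cite{metric}, and pN Lagrangians for point masses in
\cite{point}. Sharif and Manzoor \cite{SM1} posed the problem of pN
hydrodynamics and stellar stability in this theory. They represented
the scalar field by a Newtonian potential multiplied by a function of
$e^{-mr}$. This form is appropriate to a point source, whereas the
field of an extended body is a convolution. Their sequel \cite{SM2}
uses the same potentials and finds the leading-order threshold $4/3$.
Alves, Toniato and Rodrigues \cite{ATR} obtained the fluid equations
and conserved quantities with the correct convolution, assuming that
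the Yukawa potential is itself of pN size.

Sakstein \cite{Sa} derived equations for stellar oscillations in the
presence of a scalar force and pointed out that the $4/3$ criterion
is altered. We know of no condition that guarantees stability for all
profiles and all $m$. Uniqueness of polytropes of given mass is known
for power-law interactions \cite{power}. For general attractive
interactions, Delgadino, Yan and Yao \cite{DYY} proved it when the
polytropic exponent is at least $2$ and showed that it can fail below
$2$. These results do not cover MBD stars with exponents such as
$5/3$.

Here we treat these questions without restricting the size of the
star relative to $1/m$. Section \textbf{2} solves the field equations
to pN order, and section \textbf{3} gives the equations of motion and
conservation laws. Section \textbf{4} contains the main results, the
stability bounds (\ref{main}) and (\ref{mainpn}). Section \textbf{5}
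deals with barotropic stars, and section \textbf{6} gives the
conclusions. Three estimates are proved in Appendix \textbf{A}.

\section{Post-Newtonian Fields of Massive\\ Brans-Dicke Gravity}

We use the signature $(-,+,+,+)$ and the action
\begin{equation}\label{action}
\frac{c^3}{16\pi G}\int d^4x\sqrt{-\tilde g}\left[\phi\tilde R
-\frac{\omega_{BD}}{\phi}(\tilde\nabla\phi)^2-V(\phi)\right]
+S_m[\tilde g].
\end{equation}
The background is flat, with $\phi=1$, $V(1)=V'(1)=0$ and $V''(1)>0$.
For $\omega_{BD}>-3/2$ define
\begin{equation}\nonumber
\alpha=\frac{1}{3+2\omega_{BD}},\qquad m^2=\alpha V''(1),\qquad
\lambda=\frac{2V'''(1)}{3V''(1)}-2.
\end{equation}
Metric $f(R)$ gravity has $\alpha=1/3$. The expansion in $c^{-2}$ is
made at fixed $\alpha$, $m$ and $\lambda$.

Put $\phi=e^{2\chi/c^2}$ and $g^*_{\mu\nu}=\phi\tilde g_{\mu\nu}$.
Then (\ref{action}) describes GR for the metric $g^*$, coupled to the
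matter and to a scalar with Lagrangian
\begin{equation}\label{scalar}
-\frac{1}{8\pi\alpha G}\int\sqrt{-g^*}\left[g_*^{\mu\nu}\chi_{,\mu}\chi_{,\nu}
+m^2\chi^2\Big(1+\frac{\lambda\chi}{c^2}\Big)\right]+O(c^{-4}).
\end{equation}
Integrals without a measure are over three-dimensional space. We
write the physical metric as
$\tilde g_{\mu\nu}=\exp(-2\chi/c^2+\beta\chi^2/c^4)g^*_{\mu\nu}$. The
action (\ref{action}) has $\beta=0$. Keeping $\beta$ covers a
field-dependent $\omega_{BD}$ as well \cite{DEF}.

We use the following form of Einstein's equations \cite{BlD}. If the
total source has $T^{00}=O(c^2)$, $T^{0i}=O(c)$ and $T^{ij}=O(1)$,
then to pN order in harmonic coordinates
\begin{gather}\label{ansatz}
g^*_{00}=-e^{-2w/c^2},\qquad g^*_{0i}=-4w_i/c^3,\qquad
g^*_{ij}=e^{2w/c^2}\delta_{ij},\\\label{einstein}
\nabla^2w-\frac{\partial_t^2w}{c^2}=-\frac{4\pi G}{c^2}(T^{00}+T^{ii}),\qquad
\nabla^2w_i=-\frac{4\pi G}{c}T^{0i}.
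\end{gather}
The stress tensor of (\ref{scalar}) is $O(1)$, so this result
applies.

The matter is an adiabatic perfect fluid with velocity $\bv$, proper
rest-mass density $\hat\rho$, specific internal energy $\hat\Pi$ and
pressure $\hat p=\hat\rho^2\partial\hat\Pi/\partial\hat\rho$. The
coordinate density $\rho=\hat\rho\sqrt{-\tilde g}\,dt/d\tilde\tau$
satisfies
\begin{equation}\label{proper}
\hat\rho=\rho\left[1-c^{-2}\left(\tfrac12v^2+3w-3\chi\right)\right].
\end{equation}
The symbols $\Pi$ and $p$ denote the thermodynamic functions
evaluated at $\rho$. The fluid Lagrangian is
$-\int\rho(c^2+\hat\Pi)\,d\tilde\tau/dt$.

By the definition of $T^{\mu\nu}$, the derivatives of the fluid and
scalar Lagrangians with respect to $w$ and $w_i$ add up to
$(T^{00}+T^{ii})/c^2$ and $-4T^{0i}/c^3$. Hence Eqs.(\ref{einstein}),
the scalar equation and the fluid equations all follow from
\begin{align}\nonumber
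L_{tot}={}&\int\rho\left[\tfrac12v^2-\Pi+w+\chi\right]
-\frac{1}{8\pi G}\int\left[(\nabla w)^2
+\frac{(\nabla\chi)^2+m^2\chi^2}{\alpha}\right]\\\nonumber
&+\frac{1}{c^2}\int\rho\Big[\tfrac18v^4+\tfrac12(3w-\chi)v^2
-\tfrac12(w+\chi)^2-\tfrac12\beta\chi^2-4w_iv_i\\\nonumber
&\qquad\qquad+\Pi\left(\tfrac12v^2+w+\chi\right)
+\frac{p}{\rho}\left(\tfrac12v^2+3w-3\chi\right)\Big]\\\label{Ltot}
&+\frac{1}{8\pi Gc^2}\int\left[(\partial_tw)^2+4(\nabla w_i)^2
+\frac{(\partial_t\chi)^2-m^2\chi^2(2w+\lambda\chi)}{\alpha}\right].
\end{align}

From now on a prime denotes evaluation at $\bx'$. Let
$s=|\bx-\bx'|$, $\bn=(\bx-\bx')/s$ and
\begin{equation}\nonumber
Y=\frac{\alpha Ge^{-ms}}{s},\quad K=\frac Gs+Y,\quad
f=-\frac{dK}{ds}=\frac{G}{s^2}\left[1+\alpha(1+ms)e^{-ms}\right].
\end{equation}
Varying (\ref{Ltot}) gives $w=U+U_{(1)}/c^2$, $\chi=S+S_{(1)}/c^2$
and $w_i=U_i$, where
\begin{gather}\nonumber
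U=G\int\frac{\rho'}{s},\qquad S=\int\rho'Y,\qquad
U_i=G\int\frac{\rho'v_i'}{s},\\\label{U1}
\nabla^2U_{(1)}=\partial_t^2U
-4\pi G\left[\rho\left(\tfrac32v^2-\Psi+\Pi\right)+3p\right]
+\frac{m^2S^2}{\alpha},\\\nonumber
(\nabla^2-m^2)S_{(1)}=\partial_t^2S
+4\pi\alpha G\left[\rho\left(\tfrac12v^2+\Psi+\beta S-\Pi\right)+3p\right]\\
\label{S1}+m^2S\left(2U+\tfrac32\lambda S\right).
\end{gather}
Here and below
\begin{equation}\nonumber
\Psi=U+S,\qquad \Xi=U-S,\qquad
\Psi_{(1)}=U_{(1)}+S_{(1)}-\tfrac12\beta S^2.
\end{equation}
As usual, the term $\partial_t^2U$ in (\ref{U1}) is inverted as
$\frac12G\,\partial_t^2\int\rho's$. The gauge condition
$\partial_tU+\partial_iU_i=0$ follows from Eq.(\ref{cont}) below. The
physical metric is
\begin{equation}\label{metric}
\begin{gathered}
\tilde g_{00}=-1+\frac{2\Psi}{c^2}+\frac{2(\Psi_{(1)}-\Psi^2)}{c^4},\\
\tilde g_{0i}=-\frac{4U_i}{c^3},\qquad
\tilde g_{ij}=\Big(1+\frac{2\Xi}{c^2}\Big)\delta_{ij}.
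\end{gathered}
\end{equation}

\section{Hydrodynamics for Arbitrary Scalar Mass}

\subsection{Continuity and Euler Equations}

Conservation of rest mass is exactly
\begin{equation}\label{cont}
\partial_t\rho+\nabla\cdot(\rho\bv)=0.
\end{equation}
For the fluid stress tensor,
$\partial_\mu(\sqrt{-\tilde g}\,\tilde T^\mu{}_i)
=\frac12\sqrt{-\tilde g}\,\tilde T^{\mu\nu}\partial_i\tilde g_{\mu\nu}$.
Inserting (\ref{metric}) gives the Euler equation
\begin{align}\nonumber
\rho\frac{d\pi_i}{dt}={}&-\Big(1+\frac{2U-4S}{c^2}\Big)\partial_i\hat p
+\rho\,\partial_i\Psi
+\frac{\rho}{c^2}\Big[\Big(\tfrac12v^2+\Pi+\frac p\rho-\Psi\Big)\partial_i\Psi\\
\label{euler}&+v^2\partial_i\Xi-4v_j\partial_iU_j+\partial_i\Psi_{(1)}\Big],
\end{align}
where $d/dt=\partial_t+\bv\cdot\nabla$ and
\begin{equation}\nonumber
\pi_i=v_i+c^{-2}\left[\left(\tfrac12v^2+\zeta\right)v_i-4U_i\right],\qquad
\zeta=3U-S+\Pi+p/\rho.
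\end{equation}

We next eliminate the fields by Fokker's method (see \cite{DEF}),
substituting $w=U$, $\chi=S$ and $w_i=U_i$ in (\ref{Ltot}). The
equations of motion are unchanged, for the following reason. The
leading part of (\ref{Ltot}) is stationary in $U$ and $S$, and the
$c^{-2}$ part is stationary in $U_i$. Varying $U$ and $S$ in the
$c^{-2}$ part produces the sources of (\ref{U1}) and (\ref{S1}).
Since the Green functions are symmetric, this contribution equals
$c^{-2}\int(U_{(1)}+S_{(1)})\delta\rho$, which restores the omitted
force.

The convolution of $e^{-ms}/s$ with itself is $2\pi e^{-ms}/m$.
Together with (\ref{cont}), and with the limit $m\to0$ for $U$, this
gives
\begin{gather}\nonumber
\frac{1}{8\pi G}\int\left[(\partial_tU)^2+\frac{(\partial_tS)^2}{\alpha}\right]
=\frac12\int\rho v_iW_i,\\\nonumber
W_i=\frac12\int\rho'\left[Kv_i'-sf\,n_i(\bn\cdot\bv')\right].
\end{gather}
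Thus (\ref{euler}) is, to pN order, the Euler-Lagrange equation of
\begin{equation}\label{L}
L=\int\rho\left[\frac{v^2}{2}+\frac{1}{c^2}\Big(\frac{v^4}{8}
+\frac{\zeta v^2}{2}-2v_iU_i+\frac{v_iW_i}{2}\Big)\right]-E_s,
\end{equation}
with the static energy
\begin{align}\label{Es}
E_s&=\int\rho\,\Pi\big(\rho e^{-3\Xi/c^2}\big)\Big(1-\frac{\Psi}{c^2}\Big)
-\frac12\int\rho\Psi+\frac{\mathcal C}{c^2},\\\label{C}
\mathcal C&=\frac12\int\rho\left(\Psi^2+\beta S^2\right)
+\frac{m^2}{8\pi\alpha G}\int S^2(2U+\lambda S).
\end{align}
The argument of $\Pi$ in (\ref{Es}) is the proper density of the
fluid at rest.

\subsection{Conservation Laws}

\subsubsection{Mass and Momentum}

The mass $M=\int\rho$ is constant by (\ref{cont}). The Lagrangian
(\ref{L}) is invariant under translations and rotations, and its
canonical momentum per unit mass is $\pi_i+W_i/c^2$. Noether's
theorem gives the conserved vectors
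\begin{align}\nonumber
\mathbf P&=\int\rho\bv\left[1+\frac{1}{c^2}\Big(\frac{v^2}{2}
-\frac{\Psi}{2}+\Pi+\frac p\rho\Big)\right]
-\frac{1}{2c^2}\iint\rho\rho'sf\,\bn(\bn\cdot\bv'),\\\label{PJ}
\mathbf J&=\int\rho\,\bx\times(\boldsymbol\pi+\mathbf W/c^2).
\end{align}
In $\mathbf P$ we have used $\int\rho U_i=\int\rho Uv_i$ and
$\iint\rho\rho'Kv_i'=\int\rho\Psi v_i$.

\subsubsection{Energy and Center of Mass}

Invariance under time translations gives the conserved energy
\begin{equation}\label{E}
E=\int\rho\left[\frac{v^2}{2}+\frac{1}{c^2}\Big(\frac{3v^4}{8}
+\frac{\zeta v^2}{2}-2v_iU_i+\frac{v_iW_i}{2}\Big)\right]+E_s.
\end{equation}
Let $e_0=\frac12v^2+\Pi-\frac12\Psi$. At leading order,
\begin{equation}\nonumber
\rho\frac{de_0}{dt}=-\nabla\cdot(p\bv)
-\frac\rho2\int\rho'f\,\bn\cdot(\bv+\bv').
\end{equation}
Multiplying by $\bx$, integrating and symmetrizing in $\bx,\bx'$, we
obtain
\begin{equation}\label{cm}
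\frac{d}{dt}\int\rho\,\bx\left(1+e_0/c^2\right)=\mathbf P.
\end{equation}
Equations (\ref{PJ})-(\ref{cm}) are the ten integrals of motion. They
hold for every $\alpha$ and $m$.

\section{Stability of Spherical Stars in Massive\\ Brans-Dicke Gravity}

By a \emph{star} we mean a static spherical solution whose density is
bounded and non-increasing, positive for $r<R$ and zero for $r>R$,
with zero pressure at $r=R$. The central and mean densities are
$\rho_c$ and $\bar\rho$, and $M(r)$ is the mass inside $r$. From now
on
\begin{equation}\nonumber
0<\alpha\leq1\quad(\textrm{that is, }\omega_{BD}\geq-1),\qquad 0<m<\infty.
\end{equation}

The kinetic part of (\ref{L}) is positive definite in a weak field.
By Rayleigh's principle, a star is stable, in the sense that no
perturbation grows exponentially, if and only if the second variation
$Q$ of $E_s$ along $\bx\to\bx+\tau\bxi$ is non-negative. The form $Q$
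increases with $\Gamma=\partial\ln\hat p/\partial\ln\hat\rho$, the
derivative being taken at fixed entropy. We define $\Gamma_c$ as the
least constant $\Gamma$ for which $Q\geq0$ on radial displacements. A
star with $\Gamma(r)\geq\Gamma_c$ is then radially stable, and one
with $\sup\Gamma(r)<\Gamma_c$ is unstable.

We first work at leading order in $c^{-2}$, where $Q$ is denoted by
$Q_0$.

\subsection{Hydrostatic Equilibrium}

Equilibrium means $p(r)=\int_r^R\rho g\,dr$, where $g=-\Psi_r$. We
need both $g$ and a second acceleration $h$:
\begin{equation}\nonumber
g(r)=\int\rho'f\,\frac{\bn\cdot\bx}{r},\qquad
h(r)=\alpha Gm^2\int\rho'e^{-ms}\,\frac{\bn\cdot\bx}{r}.
\end{equation}

If $F(s)>0$ almost everywhere, then $\int\rho'F\,\bn\cdot\bx>0$ for
$\bx\neq0$. To see this, pair each $\bx'$ with its mirror image in
the plane through $\bx$ normal to $\bx$. The two points have the same
$s$ and opposite values of $\bn\cdot\bx$. The one with the positive
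value is nearer the center, so its density is at least as large. It
is strictly larger when only that point lies in the star.

We apply this to $F=f-G/s^2$, to $F=e^{-ms}$ and to
$F=\eps_*f-\alpha Gm^2e^{-ms}$, where
\begin{equation}\nonumber
\eps_*=\max_{x>0}\frac{\alpha x^2}{e^x+\alpha(1+x)}.
\end{equation}
The result is
\begin{equation}\label{gh}
g\geq\frac{GM(r)}{r^2},\qquad 0<h<\eps_*g\qquad(r>0).
\end{equation}
The maximum occurs where $(x-2)e^x=\alpha(x+2)$, and its value is
$x-2$. Hence
\begin{equation}\label{eps}
\eps_*e^{2+\eps_*}=\alpha(4+\eps_*),\qquad \eps_*\leq4\alpha/e^2.
\end{equation}

For a given star we define
\begin{equation}\label{epsbar}
\eps=\sup_{0<r<R}\frac hg,\qquad
\mathcal Y=\frac{\alpha Gm^2}{2}\iint\rho\rho's\,e^{-ms},\qquad
\bar\eps=\frac{\mathcal Y}{3\int p}.
\end{equation}
Since $\mathcal Y=\int\rho rh$ and $3\int p=\int\rho rg$, the number
$\bar\eps$ is a weighted mean of $h/g$. Only $s\leq2R$ contributes
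inside the star, so the reflection argument also gives
$\eps\leq4\alpha m^2R^2$.

\subsection{Radial Oscillations}

The internal energy contributes
\begin{equation}\label{int}
\int\left\{\Gamma p(\nabla\cdot\bxi)^2
-p\left[(\nabla\cdot\bxi)^2-\partial_i\xi_j\partial_j\xi_i\right]\right\}
\end{equation}
to $Q_0$. For a radial displacement $\xi(r)$ the square bracket
equals $2(r\xi^2)_r/r^2$, so the second term is
$-2\int\rho g\xi^2/r$.

For the gravitational energy write $K=(1+\alpha)G/s+K_{reg}$, and
correspondingly $g=g_N+g_{reg}$. The first part has energy
$-(1+\alpha)G\int M(r)\,dM/r$, with second variation
$-2\int\rho g_N\xi^2/r$. The kernel $K_{reg}$ has locally integrable
second derivatives and satisfies $\nabla^2K_{reg}=m^2Y$. It
contributes
\begin{equation}\nonumber
-\int\rho\xi^2(K_{reg}*\rho)_{rr}
+\iint\rho\xi_i\,\rho'\xi_j'\,\partial_i\partial_jK_{reg}.
\end{equation}
Here $(K_{reg}*\rho)_{rr}=m^2S+2g_{reg}/r$. The radial field
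$\rho\bxi$ is a gradient, so $\partial_i\partial_j$ may be replaced
by $\delta_{ij}\nabla^2$ in the double integral. Adding all the
terms,
\begin{equation}\label{Q0}
Q_0=\int\left[\Gamma p(\nabla\cdot\bxi)^2-\frac{4\rho g\xi^2}{r}\right]
-\frac{m^2}{2}\iint\rho\rho'Y\,|\bxi-\bxi'|^2.
\end{equation}
The last term is negative and is absent for an inverse-square force.

Put $\bxi=\eta(r)\bx$ and
\begin{gather}\nonumber
A[\eta]=\int pr^2\eta_r^2,\qquad B[\eta]=\int\rho gr\eta^2,\qquad
\|\eta\|^2=A+B,\\\nonumber
N[\eta]=\frac{m^2}{2}\iint\rho\rho'Y\,(\bx\cdot\bx')(\eta-\eta')^2.
\end{gather}
We allow bounded, locally absolutely continuous $\eta$ with finite
norm. The identities
\begin{gather}\nonumber
r^2(\nabla\cdot\bxi)^2=r^4\eta_r^2+3(r^3\eta^2)_r,\\\nonumber
|\bxi-\bxi'|^2=\eta^2\,\bx\cdot(\bx-\bx')+\eta'^2\,\bx'\cdot(\bx'-\bx)
+(\eta-\eta')^2\,\bx\cdot\bx'
\end{gather}
turn (\ref{Q0}), for constant $\Gamma$, into
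\begin{equation}\label{Qeta}
Q_0[\eta]=\Gamma A[\eta]-N[\eta]+\int\rho r\left[(3\Gamma-4)g-h\right]\eta^2.
\end{equation}
The nonlocal term $N$ prevents a direct use of Sturm-Liouville
theory. The key estimate, proved in Appendix \textbf{A}, is that for
every star and every $m$
\begin{equation}\label{key}
0\leq N[\eta]\leq\alpha A[\eta].
\end{equation}

\subsection{Conditions for Stability and Instability}

The homologous displacement $\eta=1$, the classical trial function
\cite{LW}, gives $Q_0=3(3\Gamma-4-\bar\eps)\int p$. In the other
direction, suppose that $3\Gamma-4\geq\eps$. Then the last integral
in (\ref{Qeta}) is non-negative, and $\Gamma A-N\geq A/3$ by
(\ref{key}). This proves our first main result.

\medskip\noindent\emph{At leading order, every star satisfies, for
every scalar mass,}
\begin{equation}\label{main}
\frac43<\frac{4+\bar\eps}{3}\leq\Gamma_c\leq\frac{4+\eps}{3}
\leq\Gamma_*\equiv\frac{4+\eps_*}{3}.
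\end{equation}
\emph{If $\Gamma\geq\Gamma_*$, then $Q_0[\eta]>0$ for all
$\eta\neq0$.}

\medskip\noindent The last assertion uses the strict inequality in
(\ref{gh}). Equations (\ref{eps}) and (\ref{main}) have the following
consequences.
\begin{itemize}
\item Every star with $\Gamma=4/3$ is unstable. The leading-order
threshold found in \cite{SM2} therefore holds for no finite $m>0$.
\item In $f(R)$ gravity $\eps_*<0.16$, so $\Gamma\geq1.387$ ensures
radial stability.
\item For all $\omega_{BD}\geq-1$ we have $\eps_*<0.4$, so
$\Gamma\geq22/15$ ensures radial stability.
\end{itemize}

\subsection{Non-radial Oscillations}

The Antonov-Lebovitz argument \cite{AL} extends to the kernel $K$.
Suppose that $\rho$ vanishes continuously at $R$ and is $C^1$ with
$\rho_r<0$ for $0<r<R$. Let $\Gamma_0=d\ln p/d\ln\rho$ along the
profile and $\delta\rho=-\nabla\cdot(\rho\bxi)$. For any $\bxi$, the
gravitational part of $Q_0$ is
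$-\int\rho\xi_i\xi_j\partial_i\partial_j\Psi-\iint K\delta\rho\,\delta\rho'$.
Adding (\ref{int}) and integrating by parts with
$\nabla p=\rho\nabla\Psi$, we find
\begin{equation}\label{Qrho}
Q_0=\int(\Gamma-\Gamma_0)p(\nabla\cdot\bxi)^2
+\int\frac{g\,\delta\rho^2}{|\rho_r|}-\iint K\delta\rho\,\delta\rho'.
\end{equation}

Expand $K=\sum(2l+1)K_l(r,r')P_l(\cos\vartheta)$. The formula
\begin{equation}\nonumber
\frac{e^{-ms}}{s}=\int_0^\infty e^{-us^2-m^2/4u}\frac{du}{\sqrt{\pi u}}
\end{equation}
shows that $K_l$ is a positive superposition of the functions
$e^{-u(r^2+r'^2)}i_l(2urr')$, where $i_l$ is the modified spherical
Bessel function. These decrease with $l$, so $0<K_l\leq K_1$ for
$l\geq1$. Moreover, $\nabla\Psi=K*\nabla\rho$ reads
$g=4\pi\int K_1|\rho_r'|r'^2dr'$.

Let $a(r)$ be the radial factor of a spherical harmonic component of
$\delta\rho$ with $l\geq1$. The inequality
$2|aa'|\leq a^2|\rho_r'/\rho_r|+a'^2|\rho_r/\rho_r'|$ gives
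\begin{equation}\nonumber
4\pi\iint K_l\,aa'\,r^2r'^2\,dr\,dr'\leq\int\frac{ga^2}{|\rho_r|}r^2dr.
\end{equation}
Different harmonics decouple in $Q_0$. Hence \emph{such a star is
stable at leading order against all adiabatic displacements if it
satisfies $\Gamma\geq\Gamma_c$ and Schwarzschild's condition
$\Gamma\geq\Gamma_0$.}

\subsection{The Post-Newtonian Threshold}

We now restore the $c^{-2}$ terms. The profile $\rho$ is given, and
$\hat p$ follows from the static form of (\ref{euler}). The symbols
$p$, $g$, $h$, $\eps$ and $Q_0$ keep their leading-order meaning for
this profile. Let $\delta=\sup(U+|\Pi|)/c^2$ be small. Terms of
relative order $\delta^2$ lie beyond the pN scheme. In this
subsection $C$ denotes constants that depend only on bounds for
$\rho_c/\bar\rho$, $|\beta|$ and $|\lambda|$, and not on $\alpha$ or
$m$.

At equilibrium, $Q[1]=(\partial_\tau^2+\partial_\tau)E_s$ along the
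dilation $\bx\to e^\tau\bx$. On a given fluid element the dilation
sends $U$ to $e^{-\tau}U$ and $S(m)$ to $e^{-\tau}S(me^\tau)$. It
sends $\mathcal C(m)$ to $e^{-2\tau}\mathcal C(me^\tau)$. Let
$D=m\,\partial/\partial m$ at fixed $\rho,\alpha,\beta,\lambda$, and
\begin{equation}\nonumber
Z=D(D-1)S=\alpha Gm^2\int\rho's\,e^{-ms}.
\end{equation}
The last two terms of (\ref{Es}) contribute
$-\mathcal Y+(D-1)(D-2)\mathcal C/c^2$. In the first term we use
$(\ln\hat\rho)_\tau=-3(1+\Xi_\tau/c^2)$ and the fact that the first
two derivatives of $\hat\Pi$ with respect to $\ln\hat\rho$ are
$\hat p/\hat\rho$ and $(\Gamma-1)\hat p/\hat\rho$. Its contribution
per unit mass is
\begin{gather}\nonumber
9\Big(\Gamma-\frac43\Big)\frac{\hat p}{\hat\rho}
\Big(1+\frac{2\Xi_\tau-\Psi}{c^2}\Big)\\\nonumber
+\frac{1}{c^2}\left[\frac p\rho(3\Xi_\tau-3\Xi_{\tau\tau}+6\Psi_\tau)
-\Pi(\Psi_{\tau\tau}+\Psi_\tau)\right].
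\end{gather}
The two parentheses in the square bracket equal $3Z-12U$ and $Z$.
Therefore
\begin{align}\label{Q1}
Q[1]&=9\int\Big(\Gamma-\frac43\Big)\hat p
\Big[1-\frac{2(1+D)S}{c^2}\Big]-\mathcal Y-\frac{\mathcal R}{c^2},\\\nonumber
\mathcal R&=12\int pU+\int(\rho\Pi-3p)Z-(D-1)(D-2)\,\mathcal C.
\end{align}
The star is unstable whenever (\ref{Q1}) is negative. For constant
$\Gamma$ this happens below
\begin{equation}\label{Gh}
\Gamma_h=\frac43+\frac{\mathcal Y+\mathcal R/c^2}
{9\int\hat p\,[1-2(1+D)S/c^2]}.
\end{equation}

To prove a converse, write $\eta=\bar\eta+\eta_\perp$, where
$\bar\eta$ is the mean of $\eta$ with weight $\rho gr$. Appendix
\textbf{A} shows that, for $1\leq\Gamma\leq2$,
\begin{equation}\label{two}
B[\eta_\perp]\leq CA[\eta],\qquad
|Q[\eta]-Q_0[\eta]|\leq C\delta\|\eta\|^2.
\end{equation}
For $3\Gamma-4\geq\eps$, the second estimate together with
(\ref{Qeta}) and (\ref{key}) gives
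$Q\geq(\frac13-C\delta)A+(3\Gamma-4-\eps-C\delta)B$. Thus
$\Gamma_c\leq(4+\eps)/3+C\delta$. Applied to $\eta=1$, the same
estimate gives $|3\Gamma_h-4|\leq C(\eps+\delta)$.

Now let $\eps+\delta$ be small and $|3\Gamma-4|\leq C(\eps+\delta)$.
Then $Q$ differs from $\Gamma A-N$ by a form bounded by
$C(\eps+\delta)\|\eta\|^2$. The form $\Gamma A-N$ depends only on
$\eta_\perp$, and it is at least $C^{-1}\|\eta_\perp\|^2$ by
(\ref{key}) and (\ref{two}). Hence
\begin{align}\nonumber
Q[\eta]&\geq\bar\eta^2Q[1]
-C(\eps+\delta)|\bar\eta|\,\|1\|\,\|\eta_\perp\|
+C^{-1}\|\eta_\perp\|^2\\\nonumber
&\geq\bar\eta^2\left(Q[1]-C(\eps+\delta)^2\|1\|^2\right).
\end{align}
By (\ref{Q1}), $Q[1]=3(\Gamma-\Gamma_h)(1+O(\delta))\|1\|^2$. So
$Q\geq0$ once $\Gamma-\Gamma_h\geq C(\eps+\delta)^2$. If
$\eps+\delta$ is not small, the same conclusion follows from the
previous paragraph on enlarging $C$. This proves our second main
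result.

\medskip\noindent\emph{In the pN theory, for sufficiently small
$\delta$ and uniformly in the scalar mass,}
\begin{equation}\label{mainpn}
|\Gamma_c-\Gamma_h|\leq C(\eps+\delta)^2,\qquad
\Gamma_c\leq\Gamma_*+C\delta.
\end{equation}
Thus $\Gamma\geq\Gamma_h$ is necessary and sufficient for radial
stability to first order in $\eps$ and $\delta$.

\section{Barotropic Stars in Massive Brans-Dicke Gravity}

\subsection{Homogeneous Sphere}

Let $\mu=mR$. From the distribution of distances in a ball, the
Yukawa energy of a uniform sphere is $\alpha\psi(\mu)$ times its
Newtonian energy, where
\begin{align}\nonumber
\psi(\mu)&=10\int_0^1u\left(1-\tfrac32u+\tfrac12u^3\right)e^{-2\mu u}du\\\nonumber
&=\frac{5}{2\mu^2}-\frac{15}{4\mu^5}\left[\mu^2-1+(1+\mu)^2e^{-2\mu}\right].
\end{align}
Equation (\ref{epsbar}) becomes
\begin{equation}\nonumber
\bar\eps=\frac{\alpha\mu^2\psi_{\mu\mu}}{1+\alpha(\psi-\mu\psi_\mu)}.
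\end{equation}
At $\mu=5/2$ we have $\mu^2\psi_{\mu\mu}=0.672-36.432e^{-5}>0.426$
and $\psi-\mu\psi_\mu=0.4704-4.5024e^{-5}<0.441$. The maximum
defining $\eps_*$ occurs at $x<2.4$, so
$\eps_*<0.542\alpha/(1+0.308\alpha)$. It follows that
$\bar\eps>0.71\,\eps_*$ for this star. \emph{The universal constant
$\eps_*$ in (\ref{main}) therefore cannot be reduced by more than
$29$ percent.} For $\alpha=1/3$, the smallest index that stabilizes
all stars at leading order lies between $1.374$ and $1.387$.

For the pN term we use $\int pU=\frac97(GM/R)\int p$ and
$\int\rho U^2=\frac{51}{35}G^2M^3/R^2$, which hold in both limits
$\mu\to0$ and $\mu\to\infty$. With $\beta=0$, the leading terms of
(\ref{Gh}) are
\begin{align}\nonumber
\Gamma_h&=\frac43+\frac{19-17\alpha}{21}\,\frac{GM}{Rc^2}&&(\mu\to0),\\\label{heavy}
\Gamma_h&\simeq\frac43+\frac{5\alpha}{m^2R^2}
+\frac{19}{21}\,\frac{GM}{Rc^2}&&(\mu\gg1).
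\end{align}
For $\alpha\to0$ both reproduce Chandrasekhar's coefficient $19/21$
\cite{Ch2}. The effect of a heavy scalar decays only as a power of
$mR$. In (\ref{heavy}) it exceeds the GR term as long as
$m^2R^2<\frac{105}{19}\alpha Rc^2/GM$.

\subsection{Polytropes}

We return to leading order and take $p=\kappa\rho^\gamma$ with
$4/3<\gamma<2$, so that $n=1/(\gamma-1)$ lies in $(1,3)$. Constants
may now depend on $G$, $\kappa$ and $\gamma$. A star solves
\begin{equation}\label{poly}
\rho=kH_+^n,\qquad H=K*\rho-\Psi_0,\qquad \int\rho=M,
\end{equation}
where $k=[\kappa(n+1)]^{-n}$, $H_+=\max(H,0)$ and $\Psi_0=\Psi(R)$.

We have $H(0)\leq2U(0)\leq CM^{2/3}\rho_c^{1/3}$. By (\ref{gh}),
\begin{equation}\label{Hlow}
H(r)\geq\frac{GM(r)}{2r}\qquad(r\leq R/2).
\end{equation}
Monotonicity gives $M(R/2)\geq M/8$ and
$M\geq\frac{\pi}{6}R^3\rho(R/2)$. Consequently
\begin{equation}\label{apriori}
\rho_c\leq CM^{2n/(3-n)},\qquad R^{3-n}\leq CM^{1-n},
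\end{equation}
uniformly for $0\leq\alpha\leq1$. Since also
$g\leq\frac{8\pi}{3}G\rho_cr$, the stars of mass $M$ form a compact
set of functions $H\in C[0,2R_0]$, where $R_0$ is the bound on $R$.

\subsubsection{The State of Least Energy}

We minimize $E_0=n\kappa\int\rho^\gamma-\frac12\iint K\rho\rho'$ over
all non-negative densities of mass $M$, following the direct method
of \cite{AB}. The inequalities used here can be found in \cite{LL}.
The Hardy-Littlewood-Sobolev inequality bounds the second term by
$C\|\rho\|_{6/5}^2\leq C_M(\int\rho^\gamma)^{n/3}$. Hence minimizing
sequences are bounded in $L^\gamma$. Widely spread densities show
that the infimum is negative.

By Riesz's rearrangement inequality, the sequence may be taken radial
and non-increasing. It is then dominated by
$C\min(r^{-3/\gamma},r^{-3})\in L^{6/5}$. By Helly's theorem a
subsequence converges almost everywhere, and hence in $L^{6/5}$. The
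limit has energy at most the infimum and mass at most $M$.

Since $sf<3K$, we have $\sigma^3K(\sigma s)\geq K(s)$ for $\sigma>1$,
and so $E_0[\rho(\cdot/\sigma)]\leq\sigma^3E_0[\rho]$. If mass had
been lost, this dilation would restore it and bring the energy below
the infimum. Thus the limit is a minimizer, and its Euler-Lagrange
equation is (\ref{poly}) with some constant $\Psi_0$.

Near the origin, $\rho\leq Cr^{-9/4}$ gives $\Psi\leq Cr^{-1/4}$.
Then $\rho\leq Cr^{-3/4}$, so $\Psi$ and $\rho$ are bounded. Also
$\Psi_0>0$, since otherwise $\rho\geq C^{-1}r^{-n}$ at infinity and
the mass would be infinite. The minimizer is therefore a star. As $K$
is strictly decreasing, the strict rearrangement inequality shows
that every minimizer is a translate of a star.

\subsubsection{Uniqueness for $\gamma\geq\Gamma_*$}

Regard (\ref{poly}) as an equation for
$(H,\Psi_0)\in C[0,2R_0]\times\mathbb R$. It is of class $C^1$
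because $n>1$, and its linearization is the identity plus a compact
operator. An element of the kernel satisfies
\begin{equation}\nonumber
\delta\rho=nkH_+^{n-1}\delta H,\qquad
\delta H=K*\delta\rho-\delta\Psi_0,\qquad\int\delta\rho=0.
\end{equation}
Put $\eta=-(\rho r^3)^{-1}\int_0^r\delta\rho\,y^2dy$. Near the
surface $\rho\sim(R-r)^n$, so $\eta$ is bounded and
$\eta_r=O((R-r)^{-1})$. Hence $\|\eta\|$ is finite, and the boundary
terms in the derivations of (\ref{Qeta}) and (\ref{Qrho}) vanish.
With $\Gamma=\Gamma_0=\gamma$, Eq.(\ref{Qrho}) gives
$Q_0=\int\delta\rho\,(\delta H-K*\delta\rho)=0$. If
$\gamma\geq\Gamma_*$, the strict positivity stated after (\ref{main})
forces $\delta\rho=0$, and then $\delta H=\delta\Psi_0=0$. The
linearization is therefore invertible.

Now lower $\alpha$ to $0$ at fixed $m$ and $M$. The condition
$\gamma\geq\Gamma_*$ persists because $\eps_*$ increases with
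$\alpha$. At $\alpha=0$, positivity of $Q_0$ is immediate from
(\ref{Qeta}). By the implicit function theorem, each star continues
uniquely to nearby values of $\alpha$.

The continued solutions are again stars. Indeed, $3g/r$ is the mean
of $4\pi G(1+\alpha)\rho-m^2S$ over the ball of radius $r$. It
depends continuously on $\alpha$ and $H$ in the uniform norm, and so
stays positive. The condition $H(2R_0)<0$ is also preserved.

By compactness, the number of stars of mass $M$ is finite and locally
constant in $\alpha$. At $\alpha=0$ it equals one, the Lane-Emden
solution. We conclude that \emph{for $\Gamma_*\leq\gamma<2$ and all
$m,M>0$ there is exactly one star of mass $M$. Up to translation, it
is the unique minimizer of the energy among all distributions of that
mass.}

\subsubsection{Non-uniqueness near $\gamma=4/3$}

We first show that $\rho_c/\bar\rho$ is bounded by an absolute
constant for $1<n<3$. Choose units with $G=\rho_c=H(0)=1$. From
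$g\leq8\pi r/3$ we get $H\geq1/2$ for $r\leq1/3$, and so
$M(1/3)\geq\pi/162$. For $r\leq R/2$, Eq.(\ref{Hlow}) and
$\rho\geq H^3$ give $dM/dr\geq\pi M(r)^3/2r$. Integration yields
$\pi\ln(3R/2)\leq M(1/3)^{-2}$, which proves the bound.

Suppose that each mass is carried by only one star. That star is the
minimizer, so $Q_0[1]\geq0$, that is, $3\gamma-4\geq\bar\eps$. By
compactness and uniqueness, its radius depends continuously on $M$.
By (\ref{apriori}), $R\to0$ as $M\to\infty$, while
$R^3\geq3M/4\pi\rho_c\to\infty$ as $M\to0$. Some star therefore has
$mR=1$.

For this star let $I=\iint\rho\rho'/s$. Then $3\int p\leq GI$ and
$I\leq\frac32(\rho_c/\bar\rho)M^2/R$. The Cauchy-Schwarz inequality
gives $\iint\rho\rho's\geq M^4/I$. Hence
\begin{equation}\nonumber
\bar\eps\geq\frac{\alpha M^4}{2e^2R^2I^2}
\geq\frac{2\alpha}{9e^2}\Big(\frac{\bar\rho}{\rho_c}\Big)^2\geq3c_0\alpha,
\end{equation}
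with an absolute constant $c_0>0$. Consequently, \emph{for
$4/3<\gamma<4/3+c_0\alpha$ and every $m>0$ there are two different
stars with the same mass.} Since $\Gamma_*\leq4/3+4\alpha/3e^2$, the
margin above $4/3$ needed for uniqueness is of order $\alpha$
exactly.

\subsection{Dust, Cosmic Strings and Domain Walls}

By (\ref{gh}), the pressure is positive inside every star. The fluids
with $p/\rho c^2=0$, $-1/3$ and $-2/3$ considered in \cite{SM1}
therefore form no such equilibria. The last two also violate the pN
ordering $|p|\ll\rho c^2$.

\section{Conclusions}

We have derived the pN equations of a perfect fluid in MBD gravity,
their Lagrangian and their ten integrals, with the Yukawa potential
retained at leading order. This replaces the point-source potentials
of \cite{SM1,SM2} and removes the smallness assumption of \cite{ATR}.

A scalar force of finite range always raises the leading-order
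threshold above $4/3$. For $\omega_{BD}\geq-1$ the rise is at most
$\eps_*/3$, a number that depends on $\omega_{BD}$ alone and is
within $29$ percent of the best possible. Equation (\ref{Gh}) extends
Chandrasekhar's criterion to every scalar mass, and (\ref{mainpn})
shows that it is necessary and sufficient up to second-order terms.
For this interaction, the range in which polytropes are known to be
unique extends from $\gamma\geq2$ \cite{DYY} down to
$\gamma\geq\Gamma_*$, and it cannot be extended to $4/3$.

The pN expansion is used as a formal expansion, as is customary. It
assumes $|\lambda|S\ll c^2$ and $|\beta|S\ll c^2$, which excludes
chameleon screening and scalarization, and it neglects the
cosmological constant. The results on non-radial modes and polytropes
are proved at leading order only. The exact value of the best
universal index and the range $-3/2<\omega_{BD}<-1$ are not settled
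here.

\section*{Appendix A}

\subsection*{The nonlocal term}

We prove (\ref{key}). Choose the unit of length so that $m=1$. For
$r'<r$, the angular mean of $\cos\vartheta\,e^{-s}/s$ is
$i_1(r')(1+r)e^{-r}/r^2$, where
\begin{equation}\nonumber
i_1(b)=\frac{b\cosh b-\sinh b}{b^2}
=\sum_{j\geq0}\frac{2j+2}{(2j+3)!}\,b^{2j+1}.
\end{equation}
This mean is positive, so $N\geq0$. The Cauchy-Schwarz inequality
\begin{equation}\label{CS}
(\eta-\eta')^2\leq\frac{r-r'}{rr'}\int_{r'}^ry^2\eta_y^2\,dy
\end{equation}
gives
\begin{equation}\label{Nb}
N\leq4\pi\alpha G\int_0^Rdy\,y^2\eta_y^2\int_0^ydM(b)\int_y^R\rho(r)q_b(r)\,dr,
\end{equation}
with $q_b(r)=i_1(b)(1+r)(r-b)e^{-r}$.

Let $0<b\leq y<z$ and $T=\int_y^zq_b\,dr$. Substituting $r=b+u$, we
find
\begin{equation}\nonumber
\int_b^\infty q_b\,dr=(3+b)i_1(b)e^{-b},\qquad
\sup_{r>b}q_b\leq(2+b)i_1(b)e^{-b}.
\end{equation}
Therefore
\begin{equation}\nonumber
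\frac Ty+\frac{T}{z-y}\leq(3+3b+b^2)\frac{i_1(b)}{b}\,e^{-b}\leq1.
\end{equation}
The last step follows by comparing power series. The coefficients of
$b^{2j}$ and $b^{2j+1}$ in $(3+3b+b^2)i_1(b)/b$ are
\begin{equation}\nonumber
\frac{2j+3/(2j+3)}{(2j+1)!}\leq\frac{1}{(2j)!},\qquad
\frac{3}{(2j+3)\,(2j+1)!}\leq\frac{1}{(2j+1)!}.
\end{equation}
Thus $T\leq y(z-y)/z=y^2\int_y^zr^{-2}dr$.

A non-increasing density on $(y,R)$ is a positive superposition of
indicator functions of intervals $(y,z)$. Hence
$\int_y^R\rho q_b\,dr\leq y^2\int_y^R\rho r^{-2}dr$. By (\ref{gh}),
$GM(y)\int_y^R\rho r^{-2}dr\leq p(y)$. Inserting both inequalities in
(\ref{Nb}) gives $N\leq4\pi\alpha\int py^4\eta_y^2\,dy=\alpha A$.

\subsection*{The first estimate in (\ref{two})}

The weight in $B$ is $d\nu=-4\pi r^3dp$, with total
$\nu\geq GM^2/2R$. We have
\begin{equation}\nonumber
B[\eta_\perp]=\frac1\nu\iint_{r'<r}(\eta-\eta')^2d\nu\,d\nu',\qquad
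(\eta-\eta')^2\leq\frac{1}{3r'^3}\int_{r'}^ry^4\eta_y^2\,dy.
\end{equation}
Since $\int d\nu'/r'^3=4\pi p(0)$ and
$\int_{r>y}d\nu\leq4\pi R^3p(y)$, it follows that
$B[\eta_\perp]\leq4\pi R^3p(0)A/3\nu$. The bound
$p(0)\leq\frac{4\pi}{3}G\rho_c^2R^2$ completes the proof.

\subsection*{The second estimate in (\ref{two})}

We use the elementary bounds
\begin{gather}\nonumber
\tfrac{4\pi}{3}G\bar\rho\,r\leq g\leq\tfrac{8\pi}{3}G\rho_cr,\qquad
S\leq\alpha U,\qquad m^2S\leq4\pi\alpha G\rho_c,\\\nonumber
p/\rho\leq2\delta c^2,\qquad G\rho_cR^2\leq C\delta c^2.
\end{gather}
If $F$ is the Newtonian or Yukawa potential of a bounded radial
source $\sigma$, then $|\nabla^2F|\leq C\sup|\sigma|$ uniformly in
$m$. By spherical symmetry,
\begin{equation}\label{rad}
|F_r|/r+|F_{rr}|\leq C\sup|\sigma|.
\end{equation}
The static sources in (\ref{U1}) and (\ref{S1}) are bounded by
$CG\rho_c\delta c^2$. Thus $|\partial_r\Psi_{(1)}|\leq C\delta c^2g$,
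and (\ref{euler}) gives $\hat p=p(1+O(\delta))$.

Three integrals are controlled by $\|\eta\|^2$. First,
$G\rho_c\int\rho\xi^2\leq CB$. Second, the identity
$3\int p\eta^2=B-2\int pr\eta\eta_r$ gives $2\int p\eta^2\leq A+B$,
and so $\int p|\nabla\bxi|^2\leq C\|\eta\|^2$.

The third is $\int\rho\theta$, where
$\theta=G\int\rho'|\bxi-\bxi'|^2/s^3$. For $r'<r$ we have
$|\bxi-\bxi'|^2\leq2\eta^2s^2+2r'^2(\eta-\eta')^2$, and the angular
means of $s^{-1}$ and $s^{-3}$ are $1/r$ and $1/[r(r^2-r'^2)]$. With
(\ref{CS}),
\begin{equation}\nonumber
\int\rho\theta\leq4B+16\pi G\int_0^Rdy\,y^3\eta_y^2M(y)\int_y^R\frac{\rho}{r}\,dr
\leq4B+CA.
\end{equation}
The last step uses $M(y)\leq\frac{4\pi}{3}\rho_cy^3$ and
$G\rho_c\int_y^R\rho r\,dr\leq Cp(y)$.

Let a dot denote $\partial_\tau$ on a fluid element along
$\bx+\tau\bxi$. The $j$th derivatives of $G/s$ and $Y$ are bounded by
$CG/s^{j+1}$ for $j\leq2$, uniformly in $m$. Hence
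\begin{equation}\nonumber
\dot U^2+\dot S^2\leq C\delta c^2\theta,\qquad
|\ddot U|+|\ddot S|\leq C\theta.
\end{equation}
Put $\ell=\ln\hat\rho$, so that
$\dot\ell=-\nabla\cdot\bxi-3\dot\Xi/c^2$ and
$\ddot\ell=\partial_i\xi_j\partial_j\xi_i-3\ddot\Xi/c^2$. The first
term of (\ref{Es}) has second variation
\begin{equation}\nonumber
\int\rho\left\{\frac{\hat p}{\hat\rho}\Big(1-\frac{\Psi}{c^2}\Big)
\left[(\Gamma-1)\dot\ell^2+\ddot\ell\,\right]
-\frac{2\hat p\,\dot\ell\,\dot\Psi}{\hat\rho c^2}
-\frac{\hat\Pi\ddot\Psi}{c^2}\right\}.
\end{equation}
By the preceding bounds, this differs from (\ref{int}) by at most
$C\delta\int(p|\nabla\bxi|^2+\rho\theta)$. The second variation of
the first term of $\mathcal C/c^2$ is at most $C\delta\int\rho\theta$
in absolute value.

It remains to treat the last term of (\ref{C}), for which we use
Eulerian variations. The terms linear in the second variations of $U$
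and $S$ add up to $\int\rho\xi^2F_{rr}$, where $F$ is the functional
derivative of this term with respect to $\rho$. The function $F$ is a
sum of Newtonian and Yukawa potentials with sources proportional to
$m^2S^2/\alpha$ and $m^2S(4U+3\lambda S)$. By (\ref{rad}), these
terms are bounded by $C\delta c^2B$.

The other terms are bounded by
\begin{equation}\nonumber
\frac{Cm^2}{\alpha G}\int\left(S\,|U_\xi S_\xi|+US_\xi^2\right),
\end{equation}
where $U_\xi$ and $S_\xi$ are the first Eulerian variations. The
function $U_\xi$ vanishes outside the star and satisfies
$\nabla U_\xi=4\pi G\rho\bxi$. At wave number $k$, the Fourier
transform of $S_\xi$ is $\alpha k^2/(k^2+m^2)$ times that of $U_\xi$.
In $L^2$ we therefore have
\begin{equation}\nonumber
\|S_\xi\|_2\leq\alpha\|U_\xi\|_2\leq C\alpha GR\,\|\rho\xi\|_2,\qquad
m\|S_\xi\|_2\leq2\pi\alpha G\,\|\rho\xi\|_2.
\end{equation}
So these terms are bounded by
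$C\delta c^2G\|\rho\xi\|_2^2\leq C\delta c^2B$. Dividing by $c^2$ and
adding all the contributions proves the estimate.

\end{document}
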